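\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tg}[1]{\langle #1\rangle}
\newcommand{\Proof}{\par\noindent\textit{Proof:} }
\newcommand{\fin}{\hfill$\square$\par\medskip}
\newcommand{\Case}{\par\medskip\noindent\textbf{Case:} }
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}
\title{On factorized certificates which prove Ramanujan series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guillera used the WZ-method to obtain twelve identities with a free parameter $k$, which at $k=0$ become Ramanujan-type series for $1/\pi$. We prove all twelve by hand. In suitable variables the certificates split into linear factors, and checking them takes a few lines. His two generalizations of the series with $51n+7$ come from a single relation, and neither needs Carlson's theorem.
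\end{abstract}

\noindent Series for $1/\pi$. Telescoping sums. WZ-pairs

\section{Introduction}
Write $(x)_k=\Gamma(x+k)/\Gamma(x)$ and $(x_1,\dots,x_r)_n=(x_1)_n\cdots(x_r)_n$. This paper concerns the evaluations
\begin{equation}\label{rama}
\sum_{n=0}^{\infty} z^n\,\frac{(\frac12,s,1-s)_n}{(1,1,1)_n}\,(a+bn)=\frac{c}{\pi}
\end{equation}
whose parameters are listed in Table I.
\begin{center}
\begin{tabular}{|c|c|c|c|c||c|c|c|c|c|}
\hline
$s$ & $z$ & $a$ & $b$ & $c$ & $s$ & $z$ & $a$ & $b$ & $c$\\
\hline\hline
$1/3$ & $-1/16$ & $7$ & $51$ & $12\sqrt3$ & $1/2$ & $1/64$ & $5$ & $42$ & $16$\\
$1/3$ & $1/2$ & $1$ & $6$ & $3\sqrt3$ & $1/6$ & $-27/512$ & $15$ & $154$ & $32\sqrt2$\\
$1/3$ & $-9/16$ & $1$ & $5$ & $4/\sqrt3$ & $1/2$ & $1/4$ & $1$ & $6$ & $4$\\
$1/4$ & $1/9$ & $1$ & $8$ & $2\sqrt3$ & $1/2$ & $-1/8$ & $1$ & $6$ & $2\sqrt2$\\
$1/4$ & $-1/48$ & $3$ & $28$ & $16/\sqrt3$ & $1/2$ & $-1$ & $1$ & $4$ & $2$\\
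$1/4$ & $-1/4$ & $3$ & $20$ & $8$ & & & & &\\
\hline
\end{tabular}\\[1ex]
Table I
\end{center}
Several of them are Ramanujan's \cite{ramanujan}. The three with $s=1/3$ were obtained with modular forms (see \cite{chan}). Following Ekhad and Zeilberger \cite{ekhad} and his own earlier work \cite{gen}, Guillera \cite{source} extended each of the eleven series to an identity
\begin{equation}\label{shape}
\sum_{n=0}^{\infty}W(n,k)=\frac{c}{\pi}\cdot\frac{y^{-k}}{D_t(k)},
\qquad D_t(k)=\frac{(t)_k(1-t)_k}{(1)_k^2},
\end{equation}
and he extended the first series in two ways. His results are the following.

\begin{theorem}[Guillera]\label{main}
The twelve formulas \eqref{f1}, \eqref{f2} and \eqref{f3}--\eqref{f12} hold for every complex $k$ at which the terms are defined and the series converges. At $k=0$ they give the series of Table I.
\end{theorem}
We have corrected two misprints in the values of $c$ in \cite{source}: one in the table entry for $z=1/9$, and one in the formula for $z=-1/48$.

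The proof in \cite{source} finds a Wilf--Zeilberger (WZ) certificate \cite{wilf} by undetermined coefficients and then invokes Carlson's theorem. For \eqref{f1}, the $21$ coefficients of a polynomial of degree $5$ have to vanish. A second certificate is computed for \eqref{f2}, and the other ten are not displayed. Later work uses a periodic version of Carlson's theorem \cite{more,flawless}, or derives WZ-pairs by computer from summation theorems with several parameters \cite{au}, as Gessel had done in \cite{gessel}. At $k=0$ one can also use hypergeometric transformations \cite{translation}, or computer-certified ${}_2F_1$ evaluations together with Clausen's formula \cite{twoFone}. Formula \eqref{f12} is a case of a classical well-poised sum \cite[\S4.4]{bailey}, and \eqref{f5}, \eqref{f10}, \eqref{f11} are relatives of the quadratic and cubic sums in \cite{gs}. None of these results is assumed here.

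Our proof is also a telescoping proof: it simplifies the WZ argument and does not replace it by another method. Linear changes of variables in WZ-pairs are a known tool \cite{gessel,flawless,au}. The particular change we make gives three savings.
\begin{enumerate}
\item Every certificate is a quotient of products of linear factors. The polynomial identities left to check have degree at most $3$, apart from one quartic which is linear in the square of a variable.
\item One certificate proves both \eqref{f1} and \eqref{f2}. It is Guillera's certificate for \eqref{f1}, so his second one is not needed. Likewise one certificate proves both \eqref{f5} and \eqref{f6}.
\item Formulas \eqref{f1}, \eqref{f2} and \eqref{f3} need no version of Carlson's theorem. For the other nine, a single estimate suffices.
\end{enumerate}

Throughout, we attach to a formula \eqref{shape} the functions
\[
G(n,k)=y^kD_t(k)\,W(n,k),\qquad f(k)=\sum_{n=0}^\infty G(n,k),
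\]
and we have to show that $f(k)=c/\pi$. If $|z|<1$, the series converges locally uniformly away from the poles of its terms. In \eqref{f12}, where $z=-1$, the terms are $(-1)^nC(k)\,n^{-4k-1/2}(1+O(1/n))$, so the domain of convergence is $\re k>-1/8$, and the convergence is again locally uniform. By analytic continuation it is enough to treat $\re k>1$.

\section{A change of variables}\label{sec-change}
We use the abbreviations
\[
x!=\Gamma(x+1),\qquad [x]=\Gamma(x+\tfrac12),\qquad
\tg{x}=\Gamma(x+\tfrac13)\,\Gamma(x+\tfrac23),
\]
and $\propto$ means equality up to a nonzero constant factor. The duplication and triplication formulas give $(2k)!\propto4^k[k]\,k!$, $(3k)!\propto27^k\tg{k}\,k!$ and
\[
D_{1/3}(k)\propto\frac{\tg{k}}{k!^2},\qquad
D_{1/4}(k)\propto\frac{[2k]}{4^k\,k!^2},\qquad
D_{1/6}(k)\propto\frac{[3k]}{27^k\,[k]\,k!^2}.
\]
With these relations and $(\frac12-k)_n=(-1)^n[k]/[k-n]$, we shall write
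\[
G(n,k)\propto g(dn,\,n+k),\qquad g(j,m)=T(j,m)\,P(j,m),
\]
where $T$ is a quotient of gamma functions times an exponential, and $P$ is a polynomial. We take $d=1$, except in two cases where $d=2$. A \emph{certificate} is a rational function $\psi$ such that $u=T\psi$ satisfies
\begin{equation}\label{star}
g(j,m)-g(j-1,m)=u(j+d-1,m+1)-u(j-1,m).
\end{equation}
This is the WZ equation for the steps $(1,0)$ and $(d,1)$. The point of the choice is that the first step keeps $m=n+k$ fixed. Put
\[
\sigma=\frac{T(j-1,m)}{T(j,m)},\qquad \beta=\frac{u(j+d-1,m+1)}{T(j,m)},
\]
and let $P^-$, $\psi^-$ be the values of $P$, $\psi$ at $(j-1,m)$. Then \eqref{star} reads
\begin{equation}\label{check}
P-\beta=\sigma\,(P^--\psi^-).
\end{equation}
In each case $\sigma$ and $\beta$ are read off from $T$ and $\psi$ by $\Gamma(x+1)=x\Gamma(x)$, and we display the two differences in \eqref{check}.

We read $(-1)^j$ as $e^{i\pi j}$, so that \eqref{star} is an identity of meromorphic functions. All our $g$ and $u$ are regular at the points where $j$ is an integer and $m$ is not real. At those points $u(j,m)=0$ for $j<0$ and $g(-d,m)=0$, because $u$ has the factor $1/j!$ and $g$ has the factor $1/(j+d-1)!$.

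\begin{lemma}\label{period}
If $|z|<1$ and \eqref{check} holds, then $f(k+1)=f(k)$.
\end{lemma}
\Proof By continuity we may assume that $k$ is not real. Let $U(j,m)=\sum_{0\le r<j}u(r,m)$. Summing \eqref{star} over the first variable, from $1-d$ to $j$, gives $g(j,m)=U(j+d,m+1)-U(j,m)$. Hence
\[
\sum_{n=0}^{N-1}g(dn,n+k)=U(dN,N+k).
\]
So the sum of $N+1$ terms at $k$ exceeds the sum of $N$ terms at $k+1$ by
$\sum_{0\le r<d}u(dN+r,N+k+1)$. This is $T(dN,N+k)$ times a rational function of $N$. It is therefore $O(N^C|z|^N)$ for some $C$, and tends to $0$. \fin

\section{Periodic sums}
There are two ways to pass from a periodic $f$ to a constant. Both use the inequality
\begin{equation}\label{compare}
|(\alpha+\lambda k)_n|\le|(1+\mu k)_n|
\qquad(0\le\alpha\le1,\quad -\mu\le\lambda\le\mu,\quad \re k\ge0),
\end{equation}
which holds factor by factor.

The first way is a limit. Let $K=k+N$, where $N\to\infty$ through the integers. Since $KD_t(K)\to\sin(\pi t)/\pi$, a periodic $f$ satisfies
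\begin{equation}\label{limit}
f(k)=\frac{\sin\pi t}{\pi}\,\lim_{N\to\infty}\sum_{n=0}^\infty\frac{W(n,K)}{K}.
\end{equation}
This settles \eqref{f1}, \eqref{f2} and \eqref{f3}. The limit for \eqref{f2} appears in \cite{source}, where it identifies the constant after Carlson's theorem has been applied.

The second way is the periodic version of Carlson's theorem (see \cite{more}, and \cite{flawless}, which refers to Almkvist). We include its short proof, together with the estimate it requires.

\begin{lemma}\label{const}
In each of the formulas \eqref{f4}--\eqref{f12}, if $f(k+1)=f(k)$, then $f$ is constant.
\end{lemma}
\Proof Let $x$ lie in a bounded real interval and let $v$ be real. We have $|\Gamma(n+x+iv)|\le\Gamma(n+x)$ when $n+x\ge1$, and for the finitely many other $n$ the symbol $(x+iv)_n$ is a polynomial of bounded degree. So Stirling's formula gives
\[
|(x+iv)_n|\ll(1+|v|)^Ce^{\pi|v|/2}\,n!\,(n+1)^{x-1}.
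\]
If $x\ge\frac12$, we also have $|(x+iv)_n|\ge(x)_n\gg n!\,(n+1)^{x-1}$.

Let $k=\xi+i\eta$ with $2\le\xi\le3$. By \eqref{compare} we may drop from $W(n,k)$ the following quotients, which have modulus at most $1$:
\[
\frac{(\frac12+3k)_n}{(1+3k)_n}\ \text{in \eqref{f4}},\qquad
\text{one }\frac{(\frac12\pm k)_n}{(1+k)_n}\ \text{in \eqref{f6}--\eqref{f9}},\qquad
\frac{(\frac12-k,\frac12+k)_n}{(1+k,1+2k)_n}\ \text{in \eqref{f10}, \eqref{f11}}.
\]
In all nine formulas the remaining numerator symbols $(\alpha+\lambda k)_n$ have $\sum|\lambda|\le3$, and there are as many symbols below as above. Since $y^kD_t(k)$ is bounded on the strip,
\[
|G(n,k)|\ll(1+|\eta|)^{C'}e^{3\pi|\eta|/2}\,(n+1)^{C''}|z|^n,
\]
where in \eqref{f12} the exponent $C''$ is $-4\xi-\frac12<-1$. Thus $f(k)=O(e^{7\pi|\eta|/4})$ on the strip.

By periodicity $f$ extends to an entire function. Its Fourier coefficients
$\int_{2+i\eta}^{3+i\eta}f(k)e^{-2\pi irk}\,dk$ do not depend on $\eta$ and are $O(e^{7\pi|\eta|/4+2\pi r\eta})$. Letting $r\eta\to-\infty$, we see that they vanish for $r\ne0$. \fin

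In these nine formulas only the term $n=0$ survives at $k=\frac12$ or at $k=-\frac12$. The constant then follows from
\[
D_{1/4}(\tfrac12)=\frac1\pi,\qquad
D_{1/6}(\tfrac12)=\frac{4}{3\sqrt3\,\pi},\qquad
D_{1/6}(-\tfrac12)=-\frac{\sqrt3}{\pi}.
\]

\section{An example}
We begin with $s=1/3$, $z=-1/16$, $a=7$, $b=51$, $c=12\sqrt3$, the case worked out in \cite{source}. The two generalizations are
\begin{multline}\label{f1}
\sum_{n=0}^\infty\Big(\frac{-1}{16}\Big)^n
\frac{(\frac12-k,\frac12+k,\frac13,\frac23)_n}{(\frac12+\frac k2,1+\frac k2,1+k,1)_n}\\
\times\frac{(51n+7)(2n+1)+k(90n+24k+28)}{2n+k+1}=\frac{12\sqrt3}{\pi D_{1/3}(k)},
\end{multline}
\begin{multline}\label{f2}
\sum_{n=0}^\infty\Big(\frac{-1}{16}\Big)^n
\frac{(\frac12,\frac12+2k,\frac13+k,\frac23+k)_n}{(\frac12+\frac k2,1+\frac k2,1+k,1)_n}\\
\times\frac{(51n+7)(2n+1)+k(114n+36k+37)}{2n+k+1}=\frac{12\sqrt3}{\pi D_{1/4}(k)}.
\end{multline}
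Note that $(\frac12+\frac k2,1+\frac k2)_n=4^{-n}(1+k)_{2n}$.

\medskip\noindent\textbf{\textit{The relation.}} For \eqref{f2} we have
\[
T=\frac{(-1)^j\,[j]\,[2m-j]\,\tg{m}}{4^m\,\tg{m-j}\,(j+m+1)!\,j!\,m!},\qquad
P=24j^2+42jm+36m^2+28j+37m+7.
\]
Put $A=4m-2j+1$, $Y=(3m+1)(3m+2)$ and $Z=(3m-3j+1)(3m-3j+2)$. We take
\[
\psi=\frac{16m(j+m+1)(9m-3j-2)}{A-2},
\]
and then
\[
\sigma=-\frac{9j(j+m+1)A}{(2j-1)Z},\qquad \beta=\frac{(9m-3j+7)AY}{Z}.
\]
With $V=(30j-7)m-24j^2+20j-3$, we have the two cubic identities
\begin{align*}
AP^--16m(j+m)(9m-3j+1)&=(2j-1)V,\\
(2m-j+1)P-(8m+2j+5)Y&=(j+m+1)V.
\end{align*}
Since $Z=Y-9j(2m-j+1)$ and $P=(9m-3j+7)A+9j(8m+2j+5)$, they say that
\[
P^--\psi^-=\frac{(2j-1)V}{A},\qquad P-\beta=-\frac{9j(j+m+1)V}{Z}.
\]
This proves \eqref{check}.

\medskip\noindent\textbf{\textit{Proof of \eqref{f1}.}} We use the same $g=TP$, with the roles of $n$ and $n+k$ exchanged. Let $k$ be nonreal, and let $G$ belong to \eqref{f1}. Direct substitution gives
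\[
g(n+k,n)=\omega(k)\,G(n,k),\qquad
\omega(k)=\frac{e^{i\pi k}\,[k]\,[-k]\,\tg{0}^2}{\tg{k}\,\tg{-k}}.
\]
The function $\omega$ is nonzero and has period $1$, by the reflection formula. At $(j,m)=(n+k+1,n)$, relation \eqref{star} becomes
\[
\omega(k)\,\big(G(n,k+1)-G(n,k)\big)=u(n+1+k,n+1)-u(n+k,n).
\]
Here $u(k,0)=0$, because $\psi$ has the factor $m$, and $u(n+k,n)=O(n^C16^{-n})$. Summing over $n$ gives $f(k+1)=f(k)$.

By \eqref{compare} and $|(1+K)_{2n}|\ge|(1+K)_n|^2$, we have
\[
\Big|\frac{W(n,K)}{K}\Big|\ll\frac{(n+1)^2}{4^n}\cdot\frac{n!}{|(1+K)_n|}.
\]
The last quotient is at most $1/|1+K|$ for $n\ge1$. So only $W(0,K)/K\to24$ contributes to \eqref{limit}, and $f(k)=24\sin(\pi/3)/\pi=12\sqrt3/\pi$. \fin

\noindent\textbf{\textit{Proof of \eqref{f2}.}} Here $f$ is periodic by Lemma \ref{period}. The same two inequalities and $|(\frac12+2K)_n|\le2^n|(1+K)_n|$ give $|W(n,K)/K|\ll(n+1)^22^{-n}$. So we may take the limit \eqref{limit} term by term, and the binomial theorem yields
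\[
f(k)=\frac{36}{\sqrt2\,\pi}\sum_{n=0}^\infty\frac{(\frac12)_n}{n!}\Big(\frac{-1}{2}\Big)^n
=\frac{36}{\sqrt2\,\pi}\sqrt{\frac23}=\frac{12\sqrt3}{\pi}.
\]
\fin

\section{More formulas}
The letters $A$, $B$, $V$ are defined anew in each case. Once \eqref{check} is verified, Lemma \ref{period} shows that $f$ is periodic. From \eqref{f4} on, Lemma \ref{const} then shows that $f$ is constant, so one value of $f$ completes the proof.

\Case $s=1/3$, $z=1/2$, $a=1$, $b=6$, $c=3\sqrt3$.
\begin{equation}\label{f3}
\sum_{n=0}^\infty\frac1{2^n}\,\frac{(\frac12+k,\frac13,\frac23)_n}{(1+k,1+2k,1)_n}\,(6n+6k+1)
=\frac{3\sqrt3}{\pi D_{1/3}(k)}.
\end{equation}
\Proof Let $A=2m-j+1$ and $Z=(3m-3j+1)(3m-3j+2)$. We have $P=6m+1$ and
\begin{gather*}
T=\frac{4^m\,[m]\,\tg{j}\,\tg{m-j}}{8^j\,(2m-j)!\,j!\,m!},\qquad
\psi=\frac{9m(2m-j)(6m-9j-5)}{2(3m-3j-1)(3m-3j-2)},\\
\sigma=\frac{8jZ}{(3j-1)(3j-2)A},\qquad \beta=\frac{(2m+1)(6m-9j+1)}{A},\\
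P-\beta=\frac{4j(3m+2)}{A},\qquad P^--\psi^-=\frac{(3j-1)(3j-2)(3m+2)}{2Z}.
\end{gather*}
By \eqref{compare}, $|W(n,K)/K|\ll(n+1)2^{-n}\,n!/|(1+K)_n|$. As for \eqref{f1}, only $n=0$ contributes to \eqref{limit}, and $f(k)=6\sin(\pi/3)/\pi$. \fin

\Case $s=1/3$, $z=-9/16$, $a=1$, $b=5$, $c=4/\sqrt3$.
\begin{multline}\label{f4}
\sum_{n=0}^\infty\Big(\frac{-9}{16}\Big)^n
\frac{(\frac12-k,\frac12+3k,\frac13+k,\frac23+k)_n}{(\frac12,1,1+k,1+3k)_n}\\
\times\frac{(5n+1)(2n+1)+k(16n+6k+7)}{2n+1}=\frac{4}{\sqrt3\,\pi}\cdot\frac{4^k}{D_{1/6}(k)}.
\end{multline}
\Proof Here $d=2$. Let $A=3m-j$, $B=m-j+\frac12$ and $V=6mA+9m+1$. We have $P=6m^2+2jm+7m+1$ and
\begin{gather*}
T=\frac{3^j\,\tg{m}\,[3m-j]}{4^m\,[m-j]\,(3m-j)!\,(j+1)!\,m!},\qquad
\psi=\frac{16m(j+1)A}{2A-1},\\
\sigma=\frac{(j+1)(2A+1)}{6(A+1)B},\qquad \beta=\frac{(3m+1)(3m+2)(2A+1)}{3(A+1)},\\
P-\beta=\frac{(j+1)V}{3(A+1)},\qquad P^--\psi^-=\frac{2BV}{2A+1}.
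\end{gather*}
At $k=\frac12$ both sides of \eqref{f4} equal $6$. \fin

\Case $s=1/4$, $z=1/9$, $a=1$, $b=8$, $c=2\sqrt3$.
\begin{equation}\label{f5}
\sum_{n=0}^\infty\frac1{9^n}\,
\frac{(\frac12,\frac14+\frac{3k}2,\frac34+\frac{3k}2)_n}{(1+k,1+k,1)_n}\,(8n+6k+1)
=\frac{2\sqrt3}{\pi D_{1/6}(k)}.
\end{equation}
\Proof Let $A=3m-j+\frac12$ and $B=m-j+\frac12$. We have $P=6m+2j+1$ and
\begin{gather*}
T=\frac{(3/4)^j\,[j]\,[3m-j]}{27^m\,[m-j]\,j!\,m!^2},\qquad \psi=\frac{18m^2}{A-1},\qquad
\sigma=\frac{8jA}{3(2j-1)B},\qquad \beta=\frac{2A(A+1)}{3B},\\
P-\beta=-\frac{4j(2j-1)}{3B},\qquad P^--\psi^-=-\frac{(2j-1)^2}{2A}.
\end{gather*}
At $k=-\frac12$ both sides equal $-2$. \fin

\Case $s=1/4$, $z=-1/48$, $a=3$, $b=28$, $c=16/\sqrt3$.
\begin{multline}\label{f6}
\sum_{n=0}^\infty\Big(\frac{-1}{48}\Big)^n
\frac{(\frac12-k,\frac12+3k,\frac14,\frac34)_n}{(\frac12,1,1+k,1+k)_n}\\
\times\frac{(28n+3)(2n+1)+k(40n+18)}{2n+1}=\frac{16}{\sqrt3\,\pi D_{1/6}(k)}.
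\end{multline}
\Proof Keep the notation of the preceding case, and put $\tilde g(j,m)=g(j,m)+u(j+1,m+1)$. Relation \eqref{star} for $g$, $u$ and $d=1$ gives \eqref{star} for $\tilde g$, the same $u$, and $d=2$. Moreover
\[
\tilde g=T\Big(P+\frac{(2j+1)A}{4(j+1)}\Big)
=\frac{3T}{8(j+1)}\,\big((2j+1)(2j+3)+(20j+18)m\big),
\]
so $\tilde g(2n,n+k)\propto G(n,k)$ for \eqref{f6}. At $k=\frac12$ both sides equal $12$. \fin

\Case $s=1/4$, $z=-1/4$, $a=3$, $b=20$, $c=8$.
\begin{equation}\label{f7}
\sum_{n=0}^\infty\Big(\frac{-1}{4}\Big)^n
\frac{(\frac12+k,\frac14+\frac{3k}2,\frac34+\frac{3k}2)_n}{(1+k,1+k,1)_n}\,(20n+18k+3)
=\frac{8}{\pi}\cdot\frac{(16/27)^k}{D_{1/6}(k)}.
\end{equation}
\Proof Let $A=3m-j+\frac12$, $B=m-j+\frac12$ and $V=2j^2+12jm-(m+\frac12)(22m+1)$. We have $P=18m+2j+3$ and
\begin{gather*}
T=\frac{(-1)^j\,[m]\,[3m-j]}{16^m\,[m-j]^2\,j!\,m!^2},\qquad \psi=\frac{32m^2}{A-1},\qquad
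\sigma=-\frac{jA}{B^2},\\
\beta=\frac{(2m+1)A(A+1)}{B^2},\qquad
P-\beta=\frac{jV}{B^2},\qquad P^--\psi^-=-\frac{V}{A}.
\end{gather*}
At $k=-\frac12$ both sides equal $-6$. \fin

\Case $s=1/2$, $z=1/64$, $a=5$, $b=42$, $c=16$.
\begin{multline}\label{f8}
\sum_{n=0}^\infty\frac1{64^n}\,
\frac{(\frac12-k,\frac12,\frac12+k,\frac12+2k)_n}{(\frac12+\frac k2,1+\frac k2,1+k,1)_n}\\
\times\frac{(42n+5)(2n+1)+k(84n+24k+26)}{2n+k+1}=\frac{16}{\pi D_{1/4}(k)}.
\end{multline}
\Proof Let $A=2m-j+\frac12$ and $B=m-2j+\frac12$. We have
\begin{gather*}
T=\frac{(-1)^j\,[j]\,[m]\,[2m-j]}{4^{j+m}\,[m-2j]\,(j+m+1)!\,j!\,m!},\qquad
P=24j^2+36jm+24m^2+26j+26m+5,\\
\psi=\frac{8m(6m-1)(j+m+1)}{A-1},\qquad
\sigma=-\frac{8j(j+m+1)A}{(2j-1)B(B+1)},\\
\beta=\frac{(2m+1)(6m+5)A}{B},\qquad
P-\beta=-\frac{8j(6j-1)(j+m+1)}{B}.
\end{gather*}
Since $P$ is symmetric, exchanging $j$ and $m$ in the last identity gives
$P-\psi=(2j+1)(6j+5)(B-1)/(A-1)$. Hence $P^--\psi^-=(2j-1)(6j-1)(B+1)/A$, as \eqref{check} requires. At $k=\frac12$ both sides equal $16$. \fin

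\Case $s=1/6$, $z=-27/512$, $a=15$, $b=154$, $c=32\sqrt2$.
\begin{multline}\label{f9}
\sum_{n=0}^\infty\Big(\frac{-27}{512}\Big)^n
\frac{(\frac12-k,\frac12+k,\frac16+k,\frac56+k)_n}{(\frac12+\frac k2,1+\frac k2,1+k,1)_n}\\
\times\frac{(154n+15)(2n+1)+k(352n+108k+108)}{2n+k+1}
=\frac{32\sqrt2}{\pi}\cdot\frac{(32/27)^k}{D_{1/6}(k)}.
\end{multline}
\Proof Let $B=m-2j+\frac12$ and $V=16j+10m-1$. We have
\begin{gather*}
P=64j^2+136jm+108m^2+76j+108m+15,\\
T=\frac{[3m]}{4^j\,32^m\,[m-2j]\,(j+m+1)!\,j!\,m!},\qquad \psi=128m(j+m+1),\\
\sigma=\frac{4j(j+m+1)}{B(B+1)},\qquad \beta=\frac{(6m+1)(6m+3)(6m+5)}{2B},\\
P-\beta=-\frac{8j(j+m+1)V}{B},\qquad P^--\psi^-=-2(B+1)V.
\end{gather*}
At $k=\frac12$ both sides equal $64$. \fin

\Case $s=1/2$, $a=1$, $b=6$, with $z=1/4$, $c=4$ or $z=-1/8$, $c=2\sqrt2$.
\begin{align}
\sum_{n=0}^\infty\frac1{4^n}\,
\frac{(\frac12-k,\frac12+k,\frac12+3k)_n}{(1+k,1+2k,1)_n}\,(6n+6k+1)
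&=\frac4\pi\cdot\frac{(16/27)^k}{D_{1/6}(k)},\label{f10}\\
\sum_{n=0}^\infty\Big(\frac{-1}{8}\Big)^n
\frac{(\frac12-k,\frac12+k,\frac12+3k)_n}{(1+k,1+2k,1)_n}\,(6n+6k+1)
&=\frac{2\sqrt2}\pi\cdot\frac{(32/27)^k}{D_{1/6}(k)}.\label{f11}
\end{align}
\Proof For \eqref{f10} put $\varepsilon=-1$, $\kappa=\frac14$ and $h(j,m)=8(2m-1)$. For \eqref{f11} put $\varepsilon=1$, $\kappa=\frac18$ and $h(j,m)=16(2m-2j-1)$. Let $A=3m-2j+\frac12$, $B=m-2j+\frac12$ and $E=2m-j+1$. We have $P=6m+1$ and
\begin{gather*}
T=\frac{\varepsilon^j\kappa^m\,[m]\,[3m-2j]}{[m-2j]\,(2m-j)!\,j!\,m!},\qquad
\psi=\frac{m(2m-j)\,h(j,m)}{(A-1)(A-2)},\\
\sigma=\frac{\varepsilon jA(A+1)}{B(B+1)E},\qquad
\beta=\frac{\kappa(m+\frac12)A\,h(j,m+1)}{BE}.
\end{gather*}
Multiplied by $B(B+1)E$, condition \eqref{check} becomes
\[
P\,\big(B(B+1)E-\varepsilon jA(A+1)\big)
=\kappa(m+\tfrac12)A(B+1)\,h(j,m+1)-\varepsilon mjE\,h(j-1,m).
\]
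Put $M=m+\frac12$ and $x=M-j$. Then
\[
B(B+1)E=4x^3+2x^2-M(3M-1)x+M^2(M-1),
\]
and $jA(A+1)$ is the same polynomial at $-x$. After division by $4$ and by $4x$ respectively, the two conditions are
\begin{align*}
(3M-1)\big(2x^2+M^2(M-1)\big)&=M^2\big(4x^2-(M-1)^2\big)+2(2M-1)(M-1)(M^2-x^2),\\
(3M-1)\big(4x^2-M(3M-1)\big)&=M\big(4x^2-(M-1)^2\big)-4(2M-1)(M^2-x^2).
\end{align*}
Both follow by comparing the coefficients of $x^2$ and $x^0$. At $k=\frac12$ both sides of each formula equal $4$. \fin

\Case $s=1/2$, $z=-1$, $a=1$, $b=4$, $c=2$.
\begin{equation}\label{f12}
\sum_{n=0}^\infty(-1)^n\,\frac{(\frac12-k,\frac12-k,\frac12)_n}{(1+k,1+k,1)_n}\,(4n+1)
=\frac2\pi\cdot\frac{4^{-k}}{D_{1/4}(k)}.
\end{equation}
\Proof In this last case it is easier to move the two copies of $k$ one at a time. We have $G(n,k)\propto(4n+1)\,T_n(k,k)$, where
\[
T_n(p,q)=\frac{(-1)^n\,[n]\,[p]\,[q]\,[p+q]}{n!\,[p-n]\,[q-n]\,(p+n)!\,(q+n)!}.
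\]
Put $r=p+\frac12$ and $F_n=-2n(q+n)\,T_n(p,q)/(r-n)$. Then
\[
(4n+1)\big(T_n(p+1,q)-T_n(p,q)\big)=F_{n+1}-F_n,
\]
because after multiplication by $(r-n)(r+n+\frac12)/T_n(p,q)$ this reads
\[
(4n+1)\big(r(q-\tfrac12)+n(n+\tfrac12)\big)
=(2n+1)(q-n-\tfrac12)(r-n)+2n(q+n)(r+n+\tfrac12).
\]
Let $p$ and $q$ be nonreal, with real parts greater than $1$. Then $F_0=0$, and both $F_n$ and $(4n+1)T_n$ are $O(n^{-4})$. So $\sum_n(4n+1)T_n(p,q)$ has period $1$ in $p$, and by symmetry also in $q$. Hence $f(k+1)=f(k)$, and Lemma \ref{const} applies. At $k=\frac12$ both sides equal $1$. \fin

This completes the proof of Theorem \ref{main}.

\end{document}
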